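# Permanent Chimeras of Arbitrarily High Contrast in an Active Fluid with Nonlinear Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an active fluid whose stress is regulated by a logistically growing species $A$ and a conserved species $I$. Das, Chaudhuri and Sinha observed chimera states in simulations of this model. We prove that the full equations possess permanent, attracting chimeras, and we find their shape in closed form. On a ring of length $L$, they occur within $O(L^{-2})$ of the oscillatory threshold $Pe_H=\frac83(\sqrt{1+\alpha}+\sqrt R)^2$. Two domains of oppositely travelling waves alternate with two nearly stationary domains. The waves pump $I$, which damps them, and this feedback leads to a sinh-Poisson equation. We derive that equation rigorously and prove the stability of its elliptic-function solutions. Define the contrast as the ratio of the largest to the smallest local temporal variance of $A$. At $\alpha=0.1$, $\beta=1.2$, $R=1$, where a transient chimera had been reported, every contrast up to $10^4$ is realised on all sufficiently long rings. Any larger contrast is realised on an open set of parameters.

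## 1. Introduction

A chemical that regulates active stress is transported by the flow it creates. With one regulator this feedback gives stationary patterns [2], and with two it gives pulsations [3]. Regulated assembly can localise such patterns [4].

A chimera is a state of a homogeneous system that splits into domains with different temporal behaviour. Chimeras were first studied in coupled oscillators [5], and they also occur in continuous media [6]. Das, Chaudhuri and Sinha [1] added logistic growth to the two-regulator fluid. They derived an approximate linear law for the oscillatory threshold, and their simulations showed both transient and robust chimeras. Later work has treated extreme events in this model numerically [7], and spatially uniform amplitude equations in a related one [8]. A simulation cannot separate a permanent state from a long transient, and we know of no proof that these chimeras exist.

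Our approach uses the conservation of $I$. Matthews and Cox showed that a conserved field can localise stationary patterns, with elliptic-function envelopes [9]. The closest work on oscillatory patterns is by Winterbottom, Matthews and Cox [10], who derived amplitude equations, analysed modulational instabilities and found localised solutions numerically. Trapping of waves by a field that they advect is due to Riecke [11,12]. Coexistence of uniform and oscillatory phases in conserved systems appears in [13]. Averaging over fast counter-propagation goes back to Knobloch and De Luca [14], and amplitude equations with a conservation law are studied rigorously in [15,16]. We also borrow Schneider's idea of iterating a finite-time approximation [17].

We address two questions. Does the model of [1] have chimeras that last forever and attract an open set of initial conditions? If so, what fixes their shape and location in parameter space? Theorems 1 and 2 answer both near the oscillatory threshold. To our knowledge, the averaged equations behind them and their stability analysis are also new.

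We first describe the model and its linear stability, and then state the results. Sections 5 and 6 prove Theorem 1. The Appendix evaluates the coefficients and proves Theorem 2.

## 2. Mathematical Model

On a ring of length $L$, the dimensionless equations of [1] are

$$A_t=-(vA)_x+A_{xx}+RA(1-A),\qquad I_t=-(vI)_x+\alpha I_{xx},\qquad v-v_{xx}=Pe\,f_x, \tag{1}$$

$$f=(1+\beta)\frac{A}{A+3}+(1-\beta)\frac{I}{I+3}.$$

We take $\alpha,R>0$ and $\beta>1$. The conserved mean of $I$ equals $1$. Put

$$u=(a,n)=(A-1,I-1),\qquad b=\frac{\beta-1}{2},\qquad P=\frac{3Pe}{8},\qquad m(k)=\frac{Pk^2}{1+k^2}.$$

Up to a constant, $Pe\,f=P[(1+b)\psi(a)-b\psi(n)]$, where $\psi(y)=y/(1+y/4)$. Eliminating $v$ gives $u_t=\mathcal Lu+\mathcal N(u)$, where $\mathcal N=\mathcal N_2+\mathcal N_3+\cdots$ collects the nonlinear terms. Subscripts $r$ and $i$ denote real and imaginary parts.

## 3. Stability Analysis

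The symbol of $\mathcal L$ is

$$J(k)=\begin{pmatrix}(1+b)m-k^2-R&-bm\\(1+b)m&-bm-\alpha k^2\end{pmatrix}.$$

Let $q=\sqrt{R/(1+\alpha)}$, $k_c=\sqrt q$ and $P_H=(1+\alpha)(1+q)^2$. At $P=P_H$,

$$\operatorname{Tr}J=-\frac{(1+\alpha)(k^2-q)^2}{1+k^2},$$

$$\det J=\frac{k^2}{1+k^2}\Big\{\alpha k^4+\big[\alpha(1+R)+P_H(b-\alpha-\alpha b)\big]k^2+R(\alpha+P_Hb)\Big\}. \tag{2}$$

If $\det J>0$ for $k\ne0$, the oscillatory threshold is therefore exactly

$$Pe_H=\tfrac83\big(\sqrt{1+\alpha}+\sqrt R\big)^2.$$

Its slope at large $R$ is $8/3$, whereas the approximation in [1] gives $16/3$.

At threshold, $J(\pm k_c)$ has eigenvalues $\pm i\omega$ with $\omega>0$. There is also a neutral branch $\lambda_0(k)=-Dk^2+O(k^4)$, with $D=\alpha+P_Hb$.

Let $\lambda(k,B)$ be the eigenvalue near $i\omega$ of the linearisation about $(A,I)=(1,1+B)$. It is obtained by multiplying $b$ in the second column of $J$ by $(1+B)/(1+B/4)^2$. For $B=0$ its eigenvector is

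$$\mathbf r(k)=(\lambda+\alpha k^2,\ \lambda+k^2+R),\qquad (a_1,n_1):=\mathbf r(k_c).$$

With derivatives taken at $(k_c,0,P_H)$, define

$$c=-i\lambda_k,\quad d=-\tfrac12\lambda_{kk},\quad \gamma=\lambda_B,\quad \chi=\lambda_P,\quad h=\frac{d\gamma^2}{c^2}+\frac{i\gamma\lambda_{kB}}{c}+\frac{\lambda_{BB}}2 .$$

The group velocity $c$ is real. We have $d_r>0$, $\chi_r>0$ and $\gamma_r=-bm(k_c)/4<0$, so an excess of $I$ damps the waves.

The wave $U\mathbf r e^{ik_cx}+\text{c.c.}$ travels to the left, with velocity amplitude $ia_1n_1U/k_c$. Its mean flux $vn$ is $-\nu|U|^2$, where

$$\nu=2\omega|n_1|^2/k_c .$$

It therefore carries $I$ in its own direction.

Let $g_1,g_2$ be the usual Landau coefficients of left- and right-moving waves, entering as $-(g_1|U_\pm|^2+g_2|U_\mp|^2)U_\pm$. The Appendix gives them explicitly. Set

$$\tilde\gamma=\frac{\gamma\nu}{c},\qquad \kappa=-2\tilde\gamma_r,\qquad H=\frac{h_rc^2}{2D\gamma_r^2},$$

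$$\Gamma_\pm=\frac{2(g_1\pm g_2)_r}{\kappa},\qquad G_+=g_1+g_2,\qquad G_-=g_1-g_2-2\tilde\gamma .$$

## 4. Chimera States

To measure local activity, take the variance of $A$ over the time window $[t,t+2\pi/\omega]$. Average it over one wavelength $2\pi/k_c$ centred at $x$, and call the result $\mathcal V(x,t)$.

For a modulus $0<s<1$, let $K,E$ be the complete elliptic integrals, and put

$$Y=2E-(1-s^2)K,\qquad \Omega=4K,\qquad \mu(s)=8\Gamma_+KY-64HK(K-E).$$

Choose $\delta\in[-\pi,\pi]$ with $k_cL+\delta\in2\pi\mathbb Z$, and set

$$Pe=\frac83\Big(P_H+\frac{\varpi}{L^2}\Big),\qquad \varpi=\frac{d_r\delta^2+D\mu(s)/2}{\chi_r}. \tag{3}$$

Our hypotheses are:

- **(H0)** At threshold, $\det J(k)>0$ for $k\neq0$, and $c>0$.
- **(H1)** Both $G=G_+$ and $G=G_-$ satisfy $G_r>0$ and $4G_r\operatorname{Re}(G\bar d)>d_rG_i^2$.
- **(H2)** $\Gamma_\pm>2K/Y$ and $\mu'(s)>0$.

Both $KY$ and $K(K-E)$ increase with $s$. The last inequality therefore follows from the others when $h_r\le0$.

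**Theorem 1.** *Assume (H0)–(H2), and let $\eta>0$. For every sufficiently large $L$, with $Pe$ given by (3), there is a nonempty open set of positive initial data with the following property. The solution of (1) exists for all $t\ge0$. For all sufficiently large $t$ there is a position $X_0(t)$ such that, uniformly in $x$ and with error at most $\eta$,*

$$L\,u\approx 2\operatorname{Re}\big[(a_1,n_1)(U_+e^{ik_cx}+U_-e^{-ik_cx})\big]+(0,B),$$

$$|U_\pm|\approx\Omega\sqrt{\frac{D}{2\kappa}}\,(\operatorname{dn}\pm s\operatorname{cn}),\qquad B\approx\frac{cs\Omega}{\gamma_r}\operatorname{sn},$$

$$L^2\mathcal V\approx\frac{2D|a_1|^2\Omega^2}{\kappa}\big(1+s^2-2s^2\operatorname{sn}^2\big). \tag{4}$$

*Here $U_\pm$ and $B$ are slowly varying in $x$, and the Jacobi functions have argument $\Omega(x/L-X_0)$.*

Openness refers to the norm $|\cdot|_1$ of Section 5, among data with mean $I=1$. The state is attracting in the following sense: the initial envelopes may lie anywhere in a neighbourhood whose size does not depend on $L$, while their eventual distance from the profile tends to zero as $L\to\infty$.

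By (4), the limiting contrast is

$$\mathcal C=\frac{\max\mathcal V}{\min\mathcal V}=\frac{1+s^2}{1-s^2}.$$

For $s$ near $1$, left-moving waves occupy a domain around $X_0$, and right-moving waves occupy a domain around $X_0+\frac12$. The two domains between them are nearly stationary. One is poor in $I$ and emits the waves. The other is rich in $I$ and absorbs them.

**Theorem 2.**

*(a) At $\alpha=0.1$, $\beta=1.2$, $R=1$, hypotheses (H0)–(H2) hold for every contrast $1<\mathcal C\le10^4$.*

*(b) For every $\mathcal C>1$, they hold on a nonempty open set of parameters $(\alpha,\beta,R)$ with $\alpha<1$.*

The values in (a) are those of the transient chimera in Fig. 6 of [1]. For them, $Pe_H\approx11.19$.

## 5. Envelope Equations

The waves circle the ring in a time of order $L$, whereas $I$ diffuses across it in a time of order $L^2$. The coupling between them is singular on the slower scale. We remove it by a change of variables and then average.

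### 5.1 Coordinates

Put $\varepsilon=1/L$, $X=\varepsilon x$ and $T=\varepsilon^2t$. We use the Wiener algebra norms

$$|u|_r=\sum_k(1+|k|)^r|\hat u(k)|,\qquad \|U\|_r=\sum_p(1+|p|)^r|\hat U(p)|$$

for functions of $x$ and of $X$, respectively. A multilinear Fourier multiplier is bounded on the $r=0$ algebra by the supremum of its symbol, independently of $L$. The map $\mathcal N$ is analytic from a small $|\cdot|_1$ ball into $|\cdot|_0$, uniformly in $L$. Solutions therefore continue as long as $|u|_1$ stays small.

Fix a small $\varrho<k_c/4$. Let $\Pi$ be the identity for $|k\mp k_c|\le\varrho$, the spectral projection onto $\lambda_0$ for $|k|\le\varrho$, and zero otherwise. By (H0), there is $\sigma_0>0$ such that

$$|e^{t\mathcal L}w|_1\le C(1+t^{-1/2})e^{-\sigma_0t}|w|_0\qquad\text{whenever }\Pi w=0. \tag{5}$$

Elements of the range of $\Pi$ have the form

$$u_1=\big[\mathbf r(-i\partial_x)(U_+e^{ik_cx}+U_-e^{-ik_cx})+\text{c.c.}\big]+\mathbf r_0(-i\partial_x)B .$$

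Here $\mathbf r_0=(O(k^2),1)$ is the neutral eigenvector. The envelopes $U_\pm(X)$ have wavenumbers $p\in\pm\delta+2\pi\mathbb Z$, and $B(X)$ has $p\in2\pi\mathbb Z$. In all cases $|p|\le\varrho/\varepsilon$.

Assign to $U_\pm$ the wavenumber and exponent $(\pm k_c,i\omega)$, to their conjugates the conjugate values, and to $B$ the pair $(0,0)$. For each quadratic monomial, with total values $(k,\sigma)$, solve

$$(\sigma-J(k))Z=\text{its coefficient in }\mathcal N_2$$

at threshold, with symbols frozen at the carrier wavenumbers. There are two resonant cases.

- For $BU_\pm$ and their conjugates, omit the component along the resonant eigenvector, both from the source and from $Z$.
- At $(0,0)$, the $n$-component of the source vanishes by conservation. Take the $n$-component of $Z$ to be zero.

Summing over monomials, with their carriers, defines a quadratic form $Z(u_1)$. Its $n$-component vanishes for every monomial with carrier $k=0$. Write

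$$u=\varepsilon u_1+\varepsilon^2Z(u_1)+\varepsilon^2w,\qquad \Pi w=0 .$$

For bounded envelopes and small $\varepsilon$, this is a change of coordinates by the contraction principle. Conservation gives $\langle B\rangle=0$, where brackets denote the mean over $X$. Let $\Phi$ be the antiderivative of $B$ with mean zero, and let $\mathcal P$ subtract the mean.

### 5.2 Normal form

**Lemma 1.** *Suppose that $\|U_\pm\|_{3/2}$ and $\|B\|_{3/2}$ stay bounded by a fixed constant, and that $|w|_1\le\varepsilon^{1/2}$ at $t=0$. Then $|w|_1\le C(\varepsilon^{1/2}e^{-\sigma_0t}+\varepsilon)$. Moreover, with $p=-i\partial_X$,*

$$\begin{aligned}\partial_TU_\pm={}&\varepsilon^{-2}\lambda(\pm k_c+\varepsilon p,0)U_\pm+\varepsilon^{-1}\gamma BU_\pm+\gamma_\pm B_XU_\pm\mp i\lambda_{kB}B\,\partial_XU_\pm\\&+\big(\tfrac12\lambda_{BB}B^2-g_1|U_\pm|^2-g_2|U_\mp|^2\big)U_\pm+\mathcal O_\pm+O_{\|\cdot\|_0}(\varepsilon^{1/2}),\end{aligned}\tag{6}$$

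$$\Phi_T=\varepsilon^{-2}\lambda_0(\varepsilon p)\Phi+\nu\mathcal P(|U_+|^2-|U_-|^2)+O_{\|\cdot\|_{3/4}}(\varepsilon^{1/4}). \tag{7}$$

*The $\gamma_\pm$ are constants. Each $\mathcal O_\pm$ is a finite sum of monomials with at most one derivative, whose exponents differ from $i\omega$.*

*Proof.* Write $\partial_tu_1=\mathcal Lu_1+\varepsilon\mathcal G$. As long as $|w|_1\le1$, substitution gives, in $|\cdot|_0$,

$$\mathcal G+\varepsilon Z'\mathcal G+w_t-\mathcal Lw=Q+\varepsilon\big[2\mathcal N_2(u_1,Z+w)+\mathcal N_3(u_1)\big]+O(\varepsilon^2), \tag{8}$$

where $Q=\mathcal N_2(u_1,u_1)+\mathcal LZ-Z'\mathcal Lu_1$.

The bilinear form $Q$ has symbols that are smooth in $(\varepsilon p_1,\varepsilon p_2)$. Their Taylor remainder after the linear term is at most $C|\varepsilon p_1|^{3/2}+C|\varepsilon p_2|^{3/2}$. Hence

$$Q=Q_0+\varepsilon Q_1+O(\varepsilon^{3/2}).$$

By the choice of $Z$, the form $Q_0$ contains only the resonant terms $BU_\pm$ and their conjugates. Each term of $Q_1$ contains one derivative. The part of an envelope $F$ outside the band $|p|\le\varrho/\varepsilon$ has $\|\cdot\|_0$ norm at most $C\varepsilon^r\|F\|_r$.

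Applying $\Pi$ to (8) gives $\mathcal G=Q_0+O(\varepsilon)$. Applying $1-\Pi$ gives $w_t=\mathcal Lw+O(\varepsilon)$. Now (5) yields the bound on $w$, which also keeps $|w|_1<1$. Returning to the $\Pi$ component,

$$\mathcal G=\Pi\big\{Q+\varepsilon[2\mathcal N_2(u_1,Z)+\mathcal N_3(u_1)-Z'Q_0]\big\}+O(\varepsilon^{3/2}).$$

Freezing the cubic symbols and removing the band cutoffs costs $O(\varepsilon^{3/2})$.

The only cubic monomials of type $(\pm k_c,i\omega)$ are $B^2U_\pm$, $|U_\pm|^2U_\pm$ and $|U_\mp|^2U_\pm$. The last two define $g_1$ and $g_2$. To identify the coefficients of $BU$, $B\partial_XU$ and $B^2U$, evaluate the same algebraic expansion for constant $B$ and infinitesimal $U_\pm$. The transformation is then a change of basis in the $2\times2$ linearisation about $(1,1+\varepsilon B)$, and it leaves off-diagonal entries $O(\varepsilon^2)$. The diagonal entry therefore agrees with $\lambda(\pm k_c+\varepsilon p,\varepsilon B)$ through order $\varepsilon^2$. This proves (6).

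For (7), use the exact equation behind (8). The neutral left eigenvector is $(O(k^2),1+O(k^2))$. The $n$-component of $\mathcal N$ is $-(vn)_x$, and that of $Z$ vanishes on this band. Dividing the projected equation by $ip$ therefore gives

$$\Phi_T=\varepsilon^{-2}\lambda_0\Phi-\varepsilon^{-2}\mathcal P(vn)+O_{\|\cdot\|_0}(\varepsilon)\qquad\text{on }|p|\le\varrho/\varepsilon .$$

On this band, $\varepsilon^{-2}vn=-\nu(|U_+|^2-|U_-|^2)+O(\varepsilon)$. The $U_+U_-$ term cancels by reflection symmetry, and the velocity induced by $B$ carries an extra factor $\varepsilon$. A band-limited error $O(\varepsilon)$ in $\|\cdot\|_0$ is $O(\varepsilon^{1/4})$ in $\|\cdot\|_{3/4}$. Removing the cutoff from $|U_\pm|^2$ costs $O(\varepsilon^{3/4})$ in that norm. ∎

### 5.3 Averaging

Set

$$U_\pm=e^{i\omega t}e^{\mp\gamma\Phi/c}\,W_\pm(\xi,T),\qquad \xi=X\pm cT/\varepsilon,\qquad \varphi=-2\gamma_r\Phi/c .$$

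Then $|U_\pm|^2=e^{\pm\varphi}|W_\pm|^2$. The term $\varepsilon^{-1}\gamma BU_\pm$ in (6) cancels exactly against the group-velocity term acting on the exponential.

The linear symbol of $U_+$ is

$$i\omega\varepsilon^{-2}+icp\,\varepsilon^{-1}+\chi\varpi-dp^2+\varepsilon^{-2}\rho(\varepsilon p)+O(\varepsilon|p|).$$

Since $\varrho$ is small, we can extend $\rho$ to a smooth, compactly supported function with $\rho(y)=O(y^3)$ and $|\rho(y)|\le d_ry^2/2$. We treat the other two symbols in the same way. From $|\rho'(y)|\le C|y|^{3/2}$ we obtain the commutator bound

$$\big\|[\varepsilon^{-2}\rho(\varepsilon p),F]W\big\|_0\le C\varepsilon^{1/2}\|F\|_{5/2}\|W\|_{3/2}.$$

Apply it with $F=e^{\mp\gamma\Phi/c}$.

Let $\mathbf z=(W_+,W_-,\Phi)$. Let $\mathcal X$ be the space with norm indices $(\frac32,\frac32,\frac52)$, and $\mathcal Y$ the space with indices $(0,0,\frac34)$. Equations (6) and (7) become

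$$\mathbf z_T=\mathcal A_\varepsilon\mathbf z+\mathcal F(\mathbf z,cT/\varepsilon,\omega T/\varepsilon^2)+O_{\mathcal Y}(\varepsilon^{1/4}). \tag{9}$$

Here $\mathcal A_\varepsilon$ is the diagonal operator $\mathcal A=(d\partial^2,d\partial^2,D\partial^2)$ plus the $\rho$ corrections. Its semigroup is a contraction on $\mathcal X$, and on bounded time intervals

$$\|e^{T\mathcal A_\varepsilon}\|_{\mathcal Y\to\mathcal X}\le CT^{-7/8}.$$

On bounded subsets of $\mathcal X$, the map $\mathcal F$ into $\mathcal Y$ is Lipschitz in $\mathbf z$ and uniformly Hölder in the two phases.

We now average $\mathcal F$ over the phases.

- The terms $\mathcal O_\pm$ have mean zero in the fastest phase. All other terms are independent of that phase and are $1$-periodic in $cT/\varepsilon$.
- At fixed $\xi$, terms linear in $B$, $B_X$ or $\Phi_{XX}$ average to zero.
- The $B^2$ terms combine to give $h\langle B^2\rangle$.
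- Differentiating the exponential produces $\pm(\gamma/c)\Phi_TW_\pm$. By (7), this contributes $\tilde\gamma\,\mathcal P(|U_\pm|^2-|U_\mp|^2)W_\pm$.

Define

$$M_\pm=\langle e^{\pm\varphi}\rangle\langle|W_\pm|^2\rangle,\qquad \mathcal S_\pm=\langle e^{\pm\varphi}\rangle|W_\pm(\xi)|^2,\qquad \mathcal B_\pm=\int_0^1e^{\pm\varphi(X)}|W_\pm(2X-\xi)|^2\,dX .$$

The averaged system is

$$\varphi_T=D\varphi_{XX}+\kappa\,\mathcal P\big(\langle|W_+|^2\rangle e^{\varphi}-\langle|W_-|^2\rangle e^{-\varphi}\big), \tag{10}$$

$$\begin{aligned}\partial_TW_\pm=d\,\partial_\xi^2W_\pm+\big[&\chi\varpi+h\langle B^2\rangle-g_1M_\pm-g_2M_\mp\\&-(g_1-\tilde\gamma)(\mathcal S_\pm-M_\pm)-(g_2+\tilde\gamma)(\mathcal B_\mp-M_\mp)\big]W_\pm .\end{aligned}\tag{11}$$

**Lemma 2.** *Let $\bar{\mathbf z}$ solve (10)–(11) and be bounded in $\mathcal X$ on $[0,T_0]$. Let a solution of (1) start with $\mathbf z(0)=\bar{\mathbf z}(0)=\mathbf z_0$ and $|w|_1\le\varepsilon^{1/2}$. For small $\varepsilon$ it exists up to $T_0$, and*

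$$\mathbf y=\mathbf z-\bar{\mathbf z}-(e^{T\mathcal A_\varepsilon}-e^{T\mathcal A})\mathbf z_0$$

*tends to zero in $C([0,T_0],\mathcal X)$ as $\varepsilon\to0$. For a given bound on $\bar{\mathbf z}$, the convergence is uniform in $\mathbf z_0$, $\delta$ and the initial phases.*

*Proof.* Let $\bar{\mathcal F}$ be the average of $\mathcal F$. As long as $\|\mathbf y\|_{\mathcal X}\le1$, the solution $\mathbf z$ is bounded and (9) applies. Duhamel's formula gives

$$\begin{aligned}\mathbf y={}&\int_0^Te^{(T-S)\mathcal A_\varepsilon}[\mathcal F(\mathbf z)-\mathcal F(\bar{\mathbf z})]\,dS+\int_0^T\big(e^{(T-S)\mathcal A_\varepsilon}-e^{(T-S)\mathcal A}\big)\mathcal F(\bar{\mathbf z})\,dS\\&+\int_0^Te^{(T-S)\mathcal A}[\mathcal F(\bar{\mathbf z})-\bar{\mathcal F}(\bar{\mathbf z})]\,dS+O(\varepsilon^{1/4}).\end{aligned}$$

For times bounded away from zero, the difference of the semigroups tends to zero in operator norm from $\mathcal Y$ to $\mathcal X$. It is dominated by $CT^{-7/8}$. Hence the second integral is $o(1)$. For the same reason, the first is at most

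$$C\int_0^T(T-S)^{-7/8}\|\mathbf y\|_{\mathcal X}\,dS+o(1).$$

In the third integral, remove intervals of length $T_1$ at both ends, at a cost $O(T_1^{1/8})$. On the remainder, parabolic smoothing makes $\bar{\mathbf z}$ uniformly Hölder in time. The integrand is then equicontinuous in $S$ and in the phases, and has mean zero in the phases. Freezing the slower variables over each period shows that its integral is $o(1)$. Now let $T_1\to0$.

The singular Gronwall inequality [18] gives $\mathbf y=o(1)$. In particular, $\|\mathbf y\|_{\mathcal X}$ never reaches $1$. ∎

## 6. Existence and Stability of the Chimeras

### 6.1 The profile

Take $W_\pm$ proportional to $e^{\pm i\delta\xi}$, and put $N_\pm=\kappa\langle|W_\pm|^2\rangle/D$ and $\Lambda_\pm=N_\pm\langle e^{\pm\varphi}\rangle$. In the time $\tau=DT$, equations (3), (10) and (11) give

$$\begin{aligned}\varphi_\tau&=\varphi''+\mathcal P(N_+e^\varphi-N_-e^{-\varphi}),\\(\log N_\pm)_\tau&=\mu+H\langle\varphi'^2\rangle-\tfrac12\Gamma_+(\Lambda_++\Lambda_-)\mp\tfrac12\Gamma_-(\Lambda_+-\Lambda_-).\end{aligned}\tag{12}$$

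Steady states with $N_\pm=N$ and $\varphi(X+\frac12)=-\varphi(X)$ obey the sinh-Poisson equation

$$\varphi''+2N\sinh\varphi=0 .$$

With Jacobi functions of argument $\Omega X$, a solution is

$$Ne^{\pm\varphi}=\tfrac12\Omega^2(\operatorname{dn}\pm s\operatorname{cn})^2,\qquad N=\tfrac12\Omega^2(1-s^2),\qquad \varphi'=-2s\Omega\operatorname{sn}. \tag{13}$$

For this solution, $\Lambda_\pm=\Lambda:=8KY$ and $\langle\varphi'^2\rangle=64K(K-E)$. The second equation of (12) holds by the definition of $\mu(s)$.

The branch starts at $\Lambda=2\pi^2$. This is where the uniform pulsation $\varphi=0$ of (12) loses stability, since its longest modulation grows at rate $2\Lambda-4\pi^2$.

The two waves have a common frequency shift. In the frame rotating with it, translations and the two wave phases generate a three-dimensional torus $\mathcal T$ of equilibria of (10)–(11).

### 6.2 The spectrum

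**Lemma 3.** *Under (H0)–(H2), the linearisation at a point of $\mathcal T$ has a semisimple zero eigenvalue of multiplicity three. The rest of its spectrum lies in $\operatorname{Re}\sigma<0$.*

*Proof.* The resolvent is compact. The terms $\mathcal S_\pm-M_\pm$ and $\mathcal B_\pm-M_\pm$ have mean zero in $\xi$, and they vanish for plane waves whatever $\varphi$ is. The linearisation therefore splits into sidebands of $W_\pm$, the linearisation of (12), and two phases driven by the latter.

*Sidebands.* Multiply $W_+$ by $1+\zeta_+(\xi)$ and $W_-$ by $1+\zeta_-(-\xi)$. Consider the harmonics $\pm p$, with $p\in2\pi\mathbb Z\setminus\{0\}$. Since $\varphi$ is even and $\varphi(X+\frac12)=-\varphi(X)$, both operators $\mathcal B_\pm$ act through the same number

$$r_p=\langle e^\varphi\cos2pX\rangle/\langle e^\varphi\rangle\in[-1,1].$$

The combinations $\zeta=\zeta_+\pm\zeta_-$ therefore satisfy

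$$\zeta_T=d(\zeta''+2i\delta\zeta')-G(\zeta+\bar\zeta),\qquad G=M_+\big[g_1-\tilde\gamma\pm r_p(g_2+\tilde\gamma)\big].$$

This $G$ is a nonzero, nonnegative combination of $G_+$ and $G_-$. Condition (H1) confines $G_i/G_r$ to an interval, so it also holds for $G$.

With $\Xi=p^2d+G$, the eigenvalues solve

$$(\sigma+2i\delta pd_i+\Xi_r)^2=|G|^2+(2\delta pd_r+i\Xi_i)^2 .$$

Both have negative real part exactly when

$$\Xi_r^2|G|^2<|\Xi|^2(\Xi_r^2-4\delta^2p^2d_r^2).$$

Since $4\delta^2\le p^2$, the right side minus the left side is at least

$$2p^2G_r^2\operatorname{Re}(G\bar d)+p^4\big[G_r^2d_i^2+d_r\big(4G_r\operatorname{Re}(G\bar d)-d_rG_i^2\big)\big]+2p^6d_rG_r|d|^2 .$$

This is positive by (H1).

*Odd perturbations of $\varphi$.* Put

$$V=2N\cosh\varphi=\Omega^2(1+s^2-2s^2\operatorname{sn}^2).$$

The Lamé operator $\partial^2+V$ has eigenfunctions $\operatorname{dn}$, $\operatorname{cn}$ and $\operatorname{sn}$, with eigenvalues $\Omega^2$, $s^2\Omega^2$ and $0$. As $\operatorname{dn}>0$, its largest eigenvalue is $\Omega^2$.

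Odd perturbations decouple from $N_\pm$ and obey the Dirichlet problem for this operator on $(0,\frac12)$. Its ground state is $\operatorname{sn}$. This gives the simple translation eigenvalue $0$, and all other eigenvalues are negative.

*Even perturbations.* Let $\phi$ perturb $\varphi$. There are two symmetry classes.

1. $\phi(X+\frac12)=-\phi(X)$, and $\log N_\pm$ both change by $\zeta$. Set $\mathcal M=\partial^2+V$, $S=2N\sinh\varphi$, $\Gamma=\Gamma_+$ and $\Theta=\Gamma_+/2-2H$.
2. $\phi(X+\frac12)=\phi(X)$, and $\log N_\pm$ change by $\pm\zeta$. Set $\mathcal M=\mathcal P(\partial^2+V)$, $S=V-2\Lambda$, $\Gamma=\Gamma_-$ and $\Theta=\Gamma_-/2$.

In both classes, (12) linearises to

$$\phi_\tau=\mathcal M\phi+S\zeta,\qquad \zeta_\tau=-\Theta\langle S\phi\rangle-\Gamma\Lambda\zeta . \tag{14}$$

The operator $\mathcal M$ is self-adjoint, and (H2) gives $\mathcal M\le\Omega^2<\Gamma\Lambda$. We claim that $\Theta>0$ and that

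$$\mathcal M_0=\mathcal M-\frac{\Theta}{\Gamma\Lambda}\,S\langle S\,\cdot\rangle$$

is negative definite.

In class 2, $\Theta>0$ is immediate. The quadratic form of $\mathcal M_0$ is

$$-\langle\phi'^2\rangle+\langle V\phi^2\rangle-\langle V\phi\rangle^2/\langle V\rangle .$$

It is unchanged when a constant is added to $\phi$, so we may assume $\langle V\phi\rangle=0$. It is then negative provided the second Neumann eigenvalue of $-\phi''=\ell V\phi$ on $(0,\frac14)$ exceeds $1$. By Sturm interlacing, that eigenvalue exceeds the first eigenvalue for the conditions $\phi(0)=\phi'(\frac14)=0$. The latter equals $1$, with eigenfunction $\operatorname{sn}$.

In class 1, the boundary conditions are $\phi'(0)=\phi(\frac14)=0$, and the top eigenvalue of $\mathcal M$ is $s^2\Omega^2$. By interlacing, the next eigenvalue lies below the top Dirichlet eigenvalue on $(0,\frac14)$, which is negative by comparison with $\operatorname{sn}$. Thus $\mathcal M$ is invertible and has exactly one positive eigenvalue.

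Differentiating the sinh-Poisson equation with respect to $s$ gives

$$\mathcal M\varphi_s=-S(\log N)_s,\qquad (\log N)_s=\frac{2(E-K)}{s(1-s^2)K}<0 .$$

Differentiating $\mu=\Gamma_+\Lambda-H\langle\varphi'^2\rangle$ gives

$$\mu'=\Gamma\Lambda(\log N)_s+\Theta\langle S\varphi_s\rangle=(\log N)_s\big[\Gamma\Lambda-\Theta\langle S\mathcal M^{-1}S\rangle\big].$$

Now $\langle S\varphi_s\rangle=\frac12\partial_s\langle\varphi'^2\rangle>0$. Therefore $\mu'>0$ implies both $\Theta>0$ and $\Theta\langle S\mathcal M^{-1}S\rangle>\Gamma\Lambda$. The second inequality is precisely the condition for the negative rank-one perturbation to move the single positive eigenvalue below zero. This proves the claim.

Suppose that (14) has an eigenvalue with $\operatorname{Re}\sigma\ge0$. Its eigenvector has $\phi\neq0$, and we normalise $\langle|\phi|^2\rangle=1$. Then

$$\sigma=\langle\bar\phi\mathcal M\phi\rangle-(\bar\sigma+\Gamma\Lambda)|\zeta|^2/\Theta .$$

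If $\sigma$ is not real, the imaginary part gives $|\zeta|^2=\Theta$. The real part then gives $2\operatorname{Re}\sigma\le\Omega^2-\Gamma\Lambda<0$, a contradiction. If $\sigma$ is real, eliminating $\zeta$ gives

$$\sigma=\frac{\Gamma\Lambda\langle\bar\phi\mathcal M_0\phi\rangle+\sigma\langle\bar\phi\mathcal M\phi\rangle}{\sigma+\Gamma\Lambda}<\frac{\sigma\Omega^2}{\sigma+\Gamma\Lambda}\le\sigma ,$$

again a contradiction.

The two phases and the translation give zero an algebraic multiplicity of three. The three tangent vectors to $\mathcal T$ lie in the kernel, so this eigenvalue is semisimple. ∎

### 6.3 Proof of Theorem 1

We use the principle of linearised stability for a compact manifold of equilibria of a semilinear parabolic equation [18,19]. Suppose zero is semisimple, its eigenspace is the tangent space, and the remaining spectrum lies strictly in the left half-plane. Then nearby solutions exist globally and satisfy

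$$\operatorname{dist}(\bar{\mathbf z}(T),\mathcal T)\le C_1e^{-\sigma_1T}\operatorname{dist}(\bar{\mathbf z}(0),\mathcal T)$$

for some $\sigma_1>0$. Lemma 3 verifies these conditions in $\mathcal X$. After the factors $e^{\pm i\delta\xi}$ are removed, the system depends continuously on $\delta\in[-\pi,\pi]$, so the constants can be taken uniform in $\delta$.

Choose $T_0$ with $C_1e^{-\sigma_1T_0}\le\frac14$, and fix a small $\eta_0>0$. Let $\mathcal U$ be the set of data with

$$\operatorname{dist}(\mathbf z,\mathcal T)<\eta_0,\qquad |w|_1<\varepsilon^{1/2}.$$

This set is open, and its elements have $A,I>0$ because $u=O(\varepsilon)$. It is nonempty for small $\varepsilon$: truncate the smooth envelopes of a point of $\mathcal T$ to the band, and take $w=0$.

Put $\Delta_j=\operatorname{dist}(\mathbf z(jT_0),\mathcal T)$. Lemmas 1 and 2 give

$$\Delta_{j+1}\le\tfrac14\Delta_j+o(1),\qquad |w|_1\le C\varepsilon<\varepsilon^{1/2}\quad\text{at }T=(j+1)T_0,$$

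with $o(1)$ independent of $j$. For large $L$, the two inequalities defining $\mathcal U$ therefore hold at every step. The solution is global, and $\limsup_j\Delta_j=o(1)$.

Between steps, the distance from $\mathcal T$ is at most $(C_1+2)\Delta_j+o(1)$. Here we use that $\mathcal T$ is compact, so $e^{T\mathcal A_\varepsilon}-e^{T\mathcal A}$ tends to zero uniformly on it. Formula (13) now gives the stated profiles of $U_\pm$ and $B$.

Finally, (6) shows that $e^{-i\omega t}U_\pm$ changes by $O(\varepsilon)$ during one period. Averaging over a period and a wavelength gives

$$L^2\mathcal V=2|a_1|^2(|U_+|^2+|U_-|^2)+o(1),$$

which is (4). ∎

## 7. Conclusions

The active fluid of [1] has chimeras that persist for all time and attract an open set of initial conditions. On long rings they appear arbitrarily close to the oscillatory threshold, at the Péclet numbers (3), with the profile (4). Their mechanism is that each wave transports the species that damps it, and so builds the barriers that confine it. Their contrast can be made as large as desired.

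The result is a near-onset one. These chimeras have amplitude $O(1/L)$, their waves are regular, and $A$ is close to $1$ in the quiet domains. Their position may drift slowly, and we have not estimated the minimal ring length. We make no claim about the strongly nonlinear states with depleted domains simulated in [1]. Whether those lie on the continuation of this branch remains open.

## Appendix: Evaluation of the Coefficients

### A. Landau coefficients

Let $e=-v_x$. At wavenumber $k$ and exponent $\sigma$, the response to sources $(S_a,S_n,S_f)$ solves

$$(\sigma+k^2+R)a=e+S_a,\qquad(\sigma+\alpha k^2)n=e+S_n,\qquad e=m(k)[(1+b)a-bn+S_f]. \tag{15}$$

The critical mode has $e_1=a_1n_1$. Advection by a mode $e$ of wavenumber $k_1$ contributes $(k/k_1)\,ea$ to $S_a$, and likewise to $S_n$. We also use $\psi(y)=y-y^2/4+y^3/16+\cdots$.

The second-order terms are as follows.

- For $U_+^2$, at $(2k_c,2i\omega)$, the response $(a_2,n_2,e_2)$ has sources
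$$S_a=2e_1a_1-Ra_1^2,\qquad S_n=2e_1n_1,\qquad S_f=-\tfrac14[(1+b)a_1^2-bn_1^2].$$
- For $U_+\bar U_-$, at $(2k_c,0)$, the response $(a_3,n_3,e_3)$ has sources
$$S_a=4\operatorname{Re}(e_1\bar a_1)-2R|a_1|^2,\qquad S_n=4\operatorname{Re}(e_1\bar n_1),\qquad S_f=0 .$$
The last source vanishes because the dispersion relation gives $(1+b)|a_1|^2=b|n_1|^2$.
- For $|U_\pm|^2$ and $U_+U_-$, only $a$ responds, with amplitudes
$$a_0=-2|a_1|^2,\qquad a_4=-\frac{2Ra_1^2}{R+2i\omega}.$$

The critical left eigenvector is $((1+b)/n_1,\,-b/a_1)$. Projecting the cubic terms with it gives

$$g_j=-\frac{m(k_c)}{2i\omega}\Big[\frac{(1+b)S_a}{n_1}-\frac{bS_n}{a_1}+S_f\Big], \tag{16}$$

$$S_f=(1+b)\Big(\frac{3j}{16}|a_1|^2a_1-\frac{[a^2]}4\Big)-b\Big(\frac{3j}{16}|n_1|^2n_1-\frac{[n^2]}4\Big).$$

The remaining entries are:

| | $j=1$ | $j=2$ |
|---|---|---|
| $[a^2]$ | $2(a_2\bar a_1+a_0a_1)$ | $2(a_0+a_3)a_1+2a_4\bar a_1$ |
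| $[n^2]$ | $2n_2\bar n_1$ | $2n_3n_1$ |
| $S_a+R[a^2]$ | $\frac12e_2\bar a_1-\bar e_1a_2+e_1a_0$ | $\frac12e_3a_1+e_1(a_0-a_3)+\bar e_1a_4$ |
| $S_n$ | $\frac12e_2\bar n_1-\bar e_1n_2$ | $\frac12e_3n_1-e_1n_3$ |

### B. Proof of Theorem 2(a)

Take $\alpha=b=0.1$ and $R=1$. All coefficients in the braces of (2) are positive. Direct substitution gives the following rounded values. The linear quantities are

$$q=0.95346,\quad m(k_c)=2.04881,\quad\omega=0.60959,\quad c=0.59222,\quad d=1.0738-0.1346i,$$

$$\gamma=-0.05122+0.16414i,\quad\lambda_{kB}=-0.05370+0.17673i,\quad\operatorname{Re}\lambda_{BB}=0.06403,$$

$$h_r=-0.0187,\qquad\nu=5.2286,\qquad\kappa=0.9044 .$$

The mode amplitudes are

| $j$ | $a_j$ | $n_j$ | $e_j$ |
|---|---|---|---|
| 1 | $0.0953+0.6096i$ | $1.9535+0.6096i$ | $-0.1853+1.2489i$ |
| 2 | $-0.9343-0.2909i$ | $0.4432+4.3989i$ | $-2.9472-2.4355i$ |
| 3 | $0.5138$ | $4.8697$ | $0.2601$ |

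together with $a_0=-0.7614$ and $a_4=0.1776-0.4490i$. The cubic sources and Landau coefficients are

| $j$ | $S_a$ | $S_n$ | $S_f$ | $g_j$ |
|---|---|---|---|---|
| 1 | $0.1265-1.5448i$ | $-9.0328-0.1116i$ | $0.2179+0.3734i$ | $3.164+0.470i$ |
| 2 | $0.2158-1.0480i$ | $1.1567-6.0027i$ | $0.3381+0.3145i$ | $-0.131+2.039i$ |

Hence $G_+=3.03+2.51i$ and $G_-=4.20-4.47i$. The inequalities in (H1) read $35>6.8$ and $86>21.4$. Also $\Gamma_+=6.71$ and $\Gamma_-=7.29$.

The ratio $2K/Y$ increases with $s$, because

$$\Big(\frac YK\Big)'=-\frac{2[E-(1-s^2)K]^2}{s(1-s^2)K^2}.$$

At $\mathcal C=10^4$ it is less than $5.7$. Since $h_r<0$, (H2) holds for all $1<\mathcal C\le10^4$. ∎

### C. Proof of Theorem 2(b)

All coefficients extend continuously to $\alpha=0$, because $D>0$ and $\det J(2k_c)>0$ there. Set $\alpha=0$ and $R=b=q^2$, and let $q\to0$. With relative errors $O(q)$,

$$a_1\sim iq^2,\quad n_1\sim q,\quad e_1\sim iq^3,\quad c\sim2q^{3/2},\quad d\sim(2-i)q,$$

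$$\gamma\sim\frac{iq^2}4,\quad \gamma_r\sim-\frac{q^3}4,\quad\lambda_{kB}\sim\frac{ic}4,\quad\frac\nu c\sim q^2,\quad\kappa\sim\frac{q^5}2 .$$

Also $\operatorname{Re}\lambda_{BB}=O(q^3)$, so $h_r\sim-q^2/32<0$.

Eliminating $a$ and $n$ from (15) at $(2k_c,2i\omega)$ gives

$$\Big[\frac{9-6i}{16}+O(q)\Big]e_2=-q^4+O(q^5).$$

With $y=8i/(9-6i)$, we obtain

$$e_2\sim2iyq^4,\qquad a_2\sim\tfrac i2yq^3,\qquad n_2\sim(1+y)q^2 .$$

The other second-order terms are $e_3=0$, $a_3\sim q^4$, $n_3\sim q^2$ and $a_0,a_4=O(q^4)$.

To leading order, the three terms in the bracket of (16) are

$$q^5\big(\tfrac y2,\ -1-2y,\ \tfrac y4+\tfrac5{16}\big)\quad(j=1),\qquad q^5\big(0,\ 1,\ \tfrac18\big)\quad(j=2).$$

Therefore

$$g_1\sim\frac{480-109i}{1248}\,q^4,\qquad g_2\sim\frac{9i}{16}\,q^4,\qquad\tilde\gamma\sim\frac i4\,q^4,$$

$$G_+\sim\frac{480+593i}{1248}\,q^4,\qquad G_-\sim\frac{480-1435i}{1248}\,q^4,\qquad\Gamma_\pm\sim\frac{20}{13q}.$$

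In the limit, (H1) reduces to the two strict inequalities

$$4\cdot480\cdot367=704640>703298=2\cdot593^2,$$

$$4\cdot480\cdot2395=4598400>4118450=2\cdot1435^2 .$$

Since $\Gamma_\pm\to\infty$ and $h_r<0$, conditions (H1) and (H2) hold for any prescribed $s$ once $q$ is small. Fix such a $q$ and take $\alpha>0$ small. All these strict inequalities persist, as does $c>0$, and the coefficients in (2) are positive. They continue to hold in a neighbourhood of the resulting parameter point. ∎
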